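\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Unique $n$-fold products]{Groups with unique $n$-fold products that do not have unique $(n+1)$-fold products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq 2$ we construct a hyperbolic group that has unique $n$-fold products but not unique $(n+1)$-fold products. This answers a question of Bergman. A variation yields a finitely generated residually finite group with unique $n$-fold products in which no finite index subgroup has unique $(n+1)$-fold products.
\end{abstract}

\maketitle

\section{Introduction}

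\begin{defn}[Unique $n$-fold products]
Let $A_1,\dots,A_n$ be subsets of a group $G$. An element is a \emph{unique product} of this tuple if it can be written in exactly one way as $a_1\cdots a_n$ with $a_k\in A_k$. The group $G$ has \emph{unique $n$-fold products} if every $n$-tuple of nonempty finite subsets has a unique product.
\end{defn}

Left-orderable groups have this property for all $n$, as do Bowditch's diffuse groups \cite{Bowditch}. Taking one set to be $\{1\}$ shows that the property for $n+1$ implies the property for $n$.

The case $n=2$ is the \emph{unique product property} (UPP), which implies Kaplansky's unit and zero-divisor conjectures. Torsion-free groups without it were found by Rips and Segev \cite{RS} and by Promislow \cite{Promislow}. One apparent strengthening of the UPP is known to collapse: Strojnowski showed that it already guarantees two unique products whenever $|A_1||A_2|>1$ \cite{Strojnowski}. Bergman introduced the $n$-fold properties and asked whether they too are all equivalent for $n\geq2$ \cite[Question~1]{Bergman}. We show that no two of them are.

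\begin{thm}\label{thm:main}
For each $n\geq2$ there is a hyperbolic, virtually special group that has unique $n$-fold products but not unique $(n+1)$-fold products.
\end{thm}

\begin{thm}\label{thm:virtual}
For each $n\geq2$ there is a finitely generated residually finite group with unique $n$-fold products, none of whose finite index subgroups has unique $(n+1)$-fold products.
\end{thm}

Our starting point is the method of Bengi and Wise \cite{BW}. They glue two copies of a free group along a subgroup whose generators are repeated at a sequence of scales, each dividing the next, so that the same configuration reappears in every finite index subgroup. Subgroups of this kind go back to \cite{Wise99,CW}. Here the gluing is twisted, which is essential (see Remark~\ref{rem:twist}), and for $n>2$ we insert $n-2$ further vertex groups between the two copies.

The failure of uniqueness adapts an idea of Rips and Segev. A sum of two intervals has only two unique terms, and the relations identify products of such terms with other products. The larger task is to prove that $n$ factors always suffice. As in \cite{Bowditch,Chiswell}, we consider products that move a point of a tree as far as possible, and we break ties with invariant orders. Since our groups are not diffuse, this cannot be the whole argument. The two additional ingredients are Proposition~\ref{prop:relative}, and the observation that $n$ factors are ambiguous at no more than $n-1$ vertices of a geodesic.

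One natural gap remains.

\begin{prob}
Is a group with unique $n$-fold products for every $n$ necessarily diffuse?
\end{prob}

\section{Preliminaries on midpoints and trees}

An element $s$ of a subset $S$ of a group is a \emph{midpoint of $S$ in direction $h\neq1$} if both $hs$ and $h^{-1}s$ lie in $S$. It is \emph{extreme} if it is not a midpoint in any direction. A group is \emph{diffuse} if each nonempty finite subset has an extreme element.

If $h$ preserves a total order and $h\omega\neq\omega$, then one of $h^{\pm1}\omega$ is above $\omega$ and the other is below. We use this constantly, together with the bi-orderability of free groups. If $E$ is a free factor of a free group $V$, then $V/E$ has a $V$-invariant total order, and so does $E\backslash V$ (see \cite{ADS}). Indeed, $V/E$ can be identified with the kernel of a retraction $V\to E$, on which $V$ acts by left multiplications and conjugations.

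The $k$-th \emph{cut} of a tuple $(A_1,\dots,A_n)$, for $1\leq k<n$, is the pair of sets
$$P_k=A_1\cdots A_k,\qquad Q_k=A_{k+1}\cdots A_n.$$
A \emph{slip} of $g$ at this cut is an element $\gamma=p'p^{-1}\neq1$, where $g=pq=p'q'$ with $p,p'\in P_k$ and $q,q'\in Q_k$. Thus an element of $S=A_1\cdots A_n$ is a unique product exactly when it has no slips.

\begin{lem}\label{lem:slip}
If $\gamma$ is a slip of $g$, then $g$ is a midpoint of $S$ in direction $\gamma$.

Suppose $g=pq$ has no slip at the $k$-th cut. A slip $\gamma$ at an earlier cut makes $p$ a midpoint of $P_k$ in direction $\gamma$. A slip $\gamma$ at a later cut makes $q$ a midpoint of $Q_k$ in direction $p^{-1}\gamma p$.
\end{lem}
\begin{proof}
If $g=pq=p'q'$ then $\gamma g=p'q$ and $\gamma^{-1}g=pq'$. For the second part, all factorizations of $g$ agree at the $k$-th cut. So either $\gamma$ is a slip of $p$ for $(A_1,\dots,A_k)$, or $p^{-1}\gamma p$ is a slip of $q$ for $(A_{k+1},\dots,A_n)$.
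\end{proof}

Trees are simplicial with unit edges, and actions have no inversions. Consider finitely many subtrees $Z_i$ that either have no common point or all equal a single vertex. Let $c$ be a point minimizing $\rho=\max_i d(Z_i,c)$. We call $c$ the \emph{center} and $\rho$ the \emph{radius}. If $\rho>0$, then two of the $Z_i$ at distance $\rho$ lie in different directions from $c$, since otherwise moving $c$ would decrease $\rho$. Hence $c$ is a vertex or the middle of an edge, and for every point $z$ we have
\begin{equation}\label{eq:center}
\max_i d(Z_i,z)=\rho+d(c,z).
\end{equation}

\begin{lem}[Locating slips]\label{lem:center}
Let the group act on a tree, let $Z$ be a subtree, and let $z$ be a point. Suppose the translates $p^{-1}Z$ with $p\in P_k$ have center $c$ and radius $\rho$. Let $g\in S$ maximize $d(Z,gz)$. Whenever $g=pq$ at the $k$-th cut, $pc$ is the point at distance $\rho$ from $Z$ on the shortest path from $Z$ to $gz$. So every slip of $g$ at this cut fixes that point.
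\end{lem}
\begin{proof}
By \eqref{eq:center}, the maximum is $\rho+\max_{q\in Q_k}d(c,qz)$. So equality holds throughout $d(p^{-1}Z,qz)\leq d(p^{-1}Z,c)+d(c,qz)\leq\rho+d(c,qz)$.
\end{proof}

\begin{lem}[Ordering segments]\label{lem:segments}
Let $V$ act on a tree with trivial edge stabilizers and left-orderable vertex stabilizers. There is a $V$-invariant total preorder on oriented segments, refining length, with the following property. If $h\in V$ fixes neither $z$ nor $z'$, then one of the segments $[z,h^{\pm1}z']$ is strictly greater than $[z,z']$. This segment can be chosen longer than $[z,z']$ if $h$ fixes no point of $[z,z']$. Otherwise it can be chosen with the same length and initial direction.
\end{lem}
\begin{proof}
Given a left-ordered group, let $\prec$ be the order that lists first $1$, then the negative elements in decreasing order, and then the positive elements in increasing order. For any $g$ and any $h\neq1$, one of $h^{\pm1}g$ is $\succ g$, and is therefore nontrivial.

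A \emph{turn} is an ordered pair of distinct edges at a vertex $u$. Fix representatives for the orbits of vertices, and for the orbits of edges at each chosen vertex. Every turn is then equivalent to a unique pair $(e,ge')$, with $e,e'$ representatives and $g\in V_u$. Order turns first by $(u,e,e')$, arbitrarily, and then by $g$ using $\prec$. Order segments by length, and then lexicographically by their turns.

If $h$ fixes an interior vertex of $[z,z']$, then one of $[z,h^{\pm1}z']$ is obtained by increasing the turn at that vertex, and its other turns are unchanged. If $h$ fixes a vertex $u\notin[z,z']$, then $d(z,hz')=d(z,u)+d(u,z')>d(z,z')$. If $h$ is hyperbolic, then one of $h^{\pm1}$ moves the projection of $z'$ to the axis away from the projection of $z$, and this increases the distance.
\end{proof}

\section{The amalgamated subgroup}

Fix $n\geq2$ and a nonempty set $J$ of nonnegative integers. Let
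$$N=3^{2^{n+2}+1},\qquad \Sigma=\{\pm1\}\times\{1,N\}^n\times\{\pm1\},\qquad \nu_i=(3N)^i\,i!.$$
Write $\sigma=(\delta,r_1,\dots,r_n,\delta')$ for an element of $\Sigma$, and $\bar\sigma$ for its reversal. Choose a bijection $\sigma\mapsto m_\sigma$ from $\Sigma$ to $\{3,3^2,\dots,N/3\}$.

Let $F$ be free on $a,x$. Let $K$ be the subgroup generated by the elements
$$w_{\sigma,i}(a,x)=x^{-\nu_im_\sigma}\,a^{-\delta\nu_im_\sigma}\,x^{\nu_ir_1}\qquad(\sigma\in\Sigma,\ i\in J).$$

Let $T$ be the Bass--Serre tree of $F=\langle a\rangle*\langle x\rangle$. The stabilizer $F_c$ of a vertex $c$ is generated by a conjugate $t_c$ of $a$ or of $x$, according to the \emph{type} of $c$. It acts simply transitively on the edges at $c$. The \emph{angle} of the turn $(e,t_c^qe)$ is $q$. When applying Lemma~\ref{lem:segments} to $T$, we order $F_c$ by the exponent of $t_c$.

\begin{lem}\label{lem:Y}
The $w_{\sigma,i}$ form a basis of $K$. The group $K$ acts freely on an unbounded subtree $Y\subset T$, and any $g\in F$ that carries a two-edge path of $Y$ into $Y$ belongs to $K$. Consequently $K$ acts freely on $T$ and is malnormal in $F$.
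\end{lem}
\begin{proof}
Let $\Gamma$ be the graph with vertices $\ell$ and $\alpha_{r,i}$, for $r\in\{1,N\}$ and $i\in J$, and with the following edges. Each edge $e$ carries a pair of integers $(\pi(e),\eta(e))$. There is an edge from $\ell$ to $\alpha_{r,i}$ carrying $(-\nu_ir,0)$. For each $\sigma$ and $i$ there is an edge from $\ell$ to $\alpha_{r_1,i}$ carrying $(-\nu_im_\sigma,\,\delta\nu_im_\sigma)$.

Labelling $e$ by $x^{\pi(e)}a^{-\eta(e)}$ gives a homomorphism $\pi_1(\Gamma,\ell)\to F$ that sends a basis to the $w_{\sigma,i}$. It also gives an equivariant map $\widetilde\Gamma\to T$. A turn $(e,e')$ at $\ell$ maps to a turn of angle $\pi(e')-\pi(e)$, and a turn at $\alpha_{r,i}$ maps to a turn of angle $\eta(e')-\eta(e)$.

List the numbers $3^j\nu_i$ with $1\leq 3^j\leq N$ in increasing order. Each is at least three times its predecessor, so they satisfy no nontrivial relation with coefficients in $\{0,\pm1,\pm2\}$. Hence all the angles are nonzero, and a turn of $\Gamma$ is determined by its type and angle. The first fact shows that $\widetilde\Gamma\to T$ is an embedding. Let $Y$ be its image. The second shows that $F$-equivalent turns of $Y$ are $K$-equivalent. Since $F$ acts freely on edges, the claim about two-edge paths follows.

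Nontrivial elements of $K$ have axes in $Y$. So if $K\cap gKg^{-1}\neq1$, then $Y\cap gY$ contains a line, and $g\in K$.
\end{proof}

\begin{prop}\label{prop:relative}
Let $B_0,\dots,B_l$ be nonempty finite subsets of $F$, with $l\geq1$ and $B_0\cdots B_l\not\subset K$. There is a unique product $b_0\cdots b_l\notin K$ such that no $\kappa\in K-\{1\}$ satisfies $\{\kappa b_0,\kappa^{-1}b_0\}\subset B_0$ or $\{b_l\kappa,b_l\kappa^{-1}\}\subset B_l$.
\end{prop}
\begin{proof}
By absorbing singletons into their neighbors, we may assume $|B_j|\geq2$ for $0<j<l$. Call a cut $(P,Q)$ \emph{trivial} if $P$ lies in one coset $Kp$. Slips at trivial cuts lie in $K$. If every cut is trivial, then by Lemma~\ref{lem:slip} the largest element of $B_0\cdots B_l-K$ in a bi-order of $F$ is as required.

Otherwise let $P=B_0\cdots B_j$ and $Q=B_{j+1}\cdots B_l$ be the first nontrivial cut. Call $p\in P$ \emph{$K$-extreme} if it is not a midpoint of $P$ in any direction in $K$. Since $K$ is left-orderable, each coset $Kp$ that meets $P$ contains a $K$-extreme element of $P$. Call $(p,s)\in P\times Q$ \emph{good} if $p$ is $K$-extreme, $s$ is extreme in $Q$, and $ps$ lies outside $K$ and has no slip at this cut. By Lemma~\ref{lem:slip}, a good pair proves the proposition.

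Let $I=\bigcap_{p\in P}p^{-1}Y$. By Lemma~\ref{lem:Y}, $I$ is empty, a vertex, or an edge. If $I$ is empty, let $c$ be the center of the trees $p^{-1}Y$. Otherwise $c$ will denote a vertex of $I$. Let $v$ be the middle of an edge of $Y$, chosen so that $d(c,sv)\geq3$ for all such $c$ and all $s\in Q$. Note that $y\notin K$ whenever $yv\notin Y$.

For each $c$, choose $s_0\in Q$ making $[c,s_0v]$ maximal in the preorder of Lemma~\ref{lem:segments}, and let $Q(c)=Q\cap F_cs_0$. No element of $Q(c)$ is a midpoint of $Q$ in a direction outside $F_c$. Since $F_c$ is infinite cyclic or trivial, $Q(c)$ has a first and a last element, and both are extreme in $Q$.

\smallskip\noindent\emph{Case 1: $I$ is empty.}
Let $\rho>0$ be the radius. Choose $p_0\in P$ with $d(p_0^{-1}Y,s_0v)=\rho+d(c,s_0v)$, and put
$$P_0=\{g\in F_c: Kp_0g\cap P\neq\emptyset\},\qquad Q_0=\{g\in F_c:gs_0\in Q\}.$$
These sets are finite and contain $1$. At most one $\beta\in F_c$ puts $\beta s_0v$ in the same direction from $c$ as $p_0^{-1}Y$, and $\beta\neq1$. So we can choose $g\in P_0$ and $g'\in Q_0$, both largest or both smallest, with $gg'\neq\beta$. Let $p\in Kp_0g\cap P$ be $K$-extreme, and let $s=g's_0$. Then $d(Y,psv)=\rho+d(c,s_0v)$, which is positive and is the maximum over $PQ$. By Lemma~\ref{lem:center}, any expression for $ps$ at this cut has the form $(ph^{-1})(hs)$ with $h\in F_c$. The choice of $g,g'$ forces $h=1$. So $(p,s)$ is good.

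\smallskip
From now on $I$ is nonempty, so $Pc\subset Y$ for each vertex $c$ of $I$. For such a $c$, let $c_1$ be the next vertex of $[c,s_0v]$, and let $q$ be the angle of this segment at $c_1$. The orbit $Fc=F/F_c$ has an invariant total order. After reversing it if necessary, we have $t_{c_1}^qc>c$. Let $f$ be the largest vertex of $Pc$, and let $P(c)=\{p\in P:pc=f\}$. The elements of $P(c)$ are $K$-extreme, because $K$ acts freely on $T$.

\smallskip\noindent\emph{Case 2: $|P(c)|\geq2$ or $|Q(c)|\geq2$ for some vertex $c$ of $I$.}
Both sets are ordered by the exponent of $t_c$. Multiplying their first elements, and multiplying their last elements, gives two distinct products $y$. The two segments $[f,yv]$ differ by a nontrivial element of $F_f$. By Lemma~\ref{lem:Y}, one of them does not have both of its first two edges in $Y$. Let $y=ps$ be the corresponding product. Then $[f,yv]$ leaves $Y$ either at $f$ or at its next vertex $f_1$, and so $y\notin K$.

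Suppose $y=p's'$. Then $p'c\in Y$ and $d(p'c,yv)\leq d(f,yv)$. If the segment leaves $Y$ at $f$, this gives $p'c=f$. If it leaves at $f_1$, then $p'c$ is adjacent to $f_1$, since $p'c$ and $f$ have the same type. The segments $[p'c,yv]$ and $[f,yv]$ then have the same length and turns, apart from their angles $q'$ and $q$ at $f_1$. By maximality $q'\preceq q$, so $q-q'$ is zero or has the sign of $q$. Hence $p'c=t_{f_1}^{q-q'}f\geq f$, and again $p'c=f$. Thus $p'\in P(c)$ and $s'\in Q(c)$. As $p,s$ are both first or both last, $p'=p$. So $(p,s)$ is good.

\smallskip
We may now assume that $P(c)$ and $Q(c)$ are singletons for each vertex $c$ of $I$.

\smallskip\noindent\emph{Case 3: $I$ is a vertex $c$.}
Choose a $K$-extreme $p$ such that $p^{-1}Y$ omits the first edge of $[c,s_0v]$. Then $[pc,ps_0v]$ leaves $Y$ at once. As in Case~2, any expression $ps_0=p's'$ has $p'c=pc$, so $s'\in Q(c)=\{s_0\}$. Thus $(p,s_0)$ is good.

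\smallskip\noindent\emph{Case 4: $I$ is an edge.}
We first claim that at each later cut $(P',Q')$, the trees $p^{-1}Y$ with $p\in P'$ have no common vertex. Otherwise $j+1<l$, and $PB_{j+1}c'\subset Y$ for some vertex $c'$. Then $B_{j+1}c'\subset I$, so by considering types, $B_{j+1}c'$ is a single vertex $c$. Since $|B_{j+1}|\geq2$, this gives $|Q(c)|\geq2$, a contradiction.

Let $z$ be the middle of $I$. Choose an endpoint $c$ of $I$ for which the set
$$Q^*=\{s\in Q:\ d(z,sv)\text{ is maximal and }c\in[z,sv]\}$$
is nonempty. Choose $s^*\in Q^*$ with $[c,s^*v]$ maximal, and let $s_-,s_+$ be the first and last elements of $Q^*\cap F_cs^*$. Neither is a midpoint of $Q$ in a direction $h\notin F_c$. Indeed, apply Lemma~\ref{lem:segments} to $[c,s_\pm v]$ if $h$ fixes a point of this segment, and to $[z,s_\pm v]$ if it does not.

Let $s\in\{s_-,s_+\}$. Say that $p\in P$ is \emph{clear} for $s$ if $p^{-1}Y$ omits the first edge of $[c,sv]$. This depends only on $Kp$. If $p$ is not clear, then $p^{-1}Y$ contains the two-edge path formed by that edge and $I$. So at most one coset is not clear for $s$.

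Suppose $p$ is clear for $s$, and let $y=ps$. The shortest path from $Y$ to $yv$ starts at $pc$. Its length is $d(I,sv)$, which is positive and is the maximum over $PQ$. For any expression $y=p's'$, this path must therefore start at a vertex of $p'I$, and by types this vertex is $p'c$. Hence
\begin{equation}\label{eq:partner}
p'=ph^{-1}\quad\text{and}\quad s'=hs\in Q^*\quad\text{for some }h\in F_c.
\end{equation}
Suppose also that $p$ is $K$-extreme and that \eqref{eq:partner} forces $h=1$. Then $y$ satisfies the proposition. Earlier cuts have no slips, by Lemma~\ref{lem:slip}. A slip at a later cut fixes $pc$, by Lemma~\ref{lem:slip} and the property of $s_\pm$. By Lemma~\ref{lem:center} and the claim, it also fixes a point at positive distance from $Y$, which is impossible. The condition on $b_0$ holds since $p$ is $K$-extreme. The condition on $b_l$ holds since no nontrivial conjugate of an element of $K$ lies in $F_c$.

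It remains to find such a pair. In each double coset $Kp_0F_c$ meeting $P$, the cosets $Kp_0t_c^k$ that meet $P$ have a \emph{top} and a \emph{bottom} member, according to $k$. If some top coset is clear for $s_+$, take a $K$-extreme $p$ in it; then \eqref{eq:partner} forces $h=1$. The same applies if some bottom coset is clear for $s_-$. Otherwise there is only one top coset, so $P$ lies in a single double coset. Its top and bottom differ, as the cut is nontrivial. So every element of $P$ is clear for $s_+$ or for $s_-$. Take the element $p$ with $P(c)=\{p\}$. It is $K$-extreme, and \eqref{eq:partner} forces $h=1$.
\end{proof}

\section{A family of twisted doubles}

Let $D=D_n(J)$ be generated by $a,x_1,\dots,x_n,b$, subject to one relation for each $\sigma\in\Sigma$ and $i\in J$. Writing $\nu=\nu_i$, $m=m_\sigma$ and $\bar m=m_{\bar\sigma}$, the relation is
\begin{equation}\label{eq:relation}
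x_1^{\nu r_1}\cdots x_n^{\nu r_n}\ =\ a^{\delta\nu m}\,x_1^{\nu m}\cdots x_{n-1}^{\nu m}\,x_n^{\nu\bar m}\,b^{\delta'\nu\bar m}.
\end{equation}

This group splits as
$$D\ =\ V_1\underset{E_1}{*}V_2\underset{E_2}{*}\cdots\underset{E_{n-1}}{*}V_n.$$
Here $E_k$ is free on symbols $w^k_{\sigma,i}$. The two \emph{outer} groups are $V_1=\langle a,x_1\rangle$ and $V_n=\langle b,x_n\rangle$, each free of rank two. For $1<k<n$ the \emph{inner} group $V_k$ is $E_{k-1}*\langle x_k\rangle$. The identifications are
$$w^1_{\sigma,i}=w_{\sigma,i}(a,x_1),\qquad w^k_{\sigma,i}=x_k^{-\nu m}\,w^{k-1}_{\sigma,i}\,x_k^{\nu r_k},\qquad w^{n-1}_{\sigma,i}=w_{\bar\sigma,i}(b^{-1},x_n^{-1}),$$
where the middle formula is for $1<k<n$. Eliminating the symbols gives \eqref{eq:relation}.

Both $(V_1,E_1)$ and $(V_n,E_{n-1})$ are copies of $(F,K)$, and an inner group also equals $E_k*\langle x_k\rangle$. When $n=2$, the group $D$ is the double of $F$ along $K$, twisted by the automorphism $w_{\sigma,i}\mapsto w_{\bar\sigma,i}$.

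Let $X$ be the Bass--Serre tree of this splitting, and let $v_k$ be the vertex stabilized by $V_k$. Vertices in the orbit of $v_k$ have \emph{type} $k$.

\begin{lem}\label{lem:acyl}
Two distinct edges at a vertex of $X$ have trivial common stabilizer.
\end{lem}
\begin{proof}
Each edge group is malnormal in the adjacent vertex groups, either by Lemma~\ref{lem:Y} or because it is a free factor. It remains to see that no nontrivial element of $E_k$ is conjugate into $E_{k-1}$ within an inner group $V_k$.

Rewrite a nontrivial cyclically reduced word in the $w^k_{\sigma,i}$ in terms of $x_k$ and the $w^{k-1}_{\sigma,i}$. The latter symbols do not cancel. The numbers $\nu_im_\sigma$ differ from each other and from the numbers $\nu_ir$. So a nonzero power of $x_k$ separates cyclically consecutive symbols, except possibly where a positive symbol is followed by a negative one. The exception cannot occur at every junction.
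\end{proof}

\begin{thm}\label{thm:fail}
Let $i\in J$. No subgroup of $D$ containing the $\nu_i$-th powers of the generators has unique $(n+1)$-fold products.
\end{thm}
\begin{proof}
We write $a,x_k,b$ for their $\nu_i$-th powers, so that \eqref{eq:relation} holds with $\nu=1$. Let $N=2M+1$, and put
$$A_0=\{a^jx_1^p\},\qquad A_k=\{x_k^qx_{k+1}^p\}\ \ (0<k<n),\qquad A_n=\{x_n^qb^{j}\},$$
where $0\leq p\leq M$, $1\leq q\leq M+1$ and $|j|\leq N$. The products are the elements $a^jx_1^{e_1}\cdots x_n^{e_n}b^{j'}$ with $1\leq e_k\leq N$ and $|j|,|j'|\leq N$.

If $1<e_k<N$ for some $k$, then $e_k$ can be written as $p+q$ in two ways, so the product is not unique. Otherwise choose signs with $\delta j\leq0$ and $\delta'j'\leq0$, and apply \eqref{eq:relation} with $\sigma=(\delta,e_1,\dots,e_n,\delta')$. The product becomes
$$a^{j+\delta m}\,x_1^m\cdots x_{n-1}^m\,x_n^{\bar m}\,b^{j'+\delta'\bar m}.$$
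All exponents are in range, and the factor from $A_0$ has changed.
\end{proof}

\begin{thm}\label{thm:unique}
$D$ has unique $n$-fold products.
\end{thm}
\begin{proof}
Let $S=A_1\cdots A_n$ and $o=v_1$. Choose an element of $S$ that moves $o$ as far as possible, and let $\tau(0),\dots,\tau(L)$ be the types along the resulting geodesic. Call $g\in D$ \emph{long} if $[o,go]$ has this sequence of types. A \emph{position} $j\in\{0,\dots,L\}$ is outer or inner according to $V_{\tau(j)}$. It \emph{turns} if $0<j<L$ and $\tau(j-1)=\tau(j+1)$.

The long elements are the products $y_0\cdots y_L$ with $y_j\in V_{\tau(j)}$, where $y_j$ lies outside the adjacent edge group whenever $j$ turns. This factorization is unique up to moving elements of edge groups between neighboring factors. If $\gamma$ fixes the $j$-th vertex of $[o,go]$, then $\gamma=uhu^{-1}$ with $u=y_0\cdots y_{j-1}$ and $h\in V_{\tau(j)}$. Multiplying $g$ on the left by $\gamma^{\pm1}$ replaces $y_j$ by $h^{\pm1}y_j$.

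\smallskip\noindent\emph{Marks.}
Let $c_k$ and $\rho_k$ be the center and radius of $P_k^{-1}o$. The points of this set are at even distances, so $c_k$ is a vertex. By \eqref{eq:center}, for each $g\in A_{k+1}$ with $k<n-1$ we have
\begin{equation}\label{eq:radii}
\rho_k+d(c_k,gc_{k+1})\leq\rho_{k+1}.
\end{equation}
Call the positions $\rho_1\leq\dots\leq\rho_{n-1}$ \emph{marked}. By Lemma~\ref{lem:center}, a slip of a long element of $S$ at the $k$-th cut fixes the vertex in position $\rho_k$.

\smallskip\noindent\emph{Sources and sinks.}
A \emph{source} is a position that is unmarked, or is inner and turns. A \emph{sink} is a marked outer position. There is a source between any two sinks. Otherwise the types would pass monotonically between $1$ and $n$ through $n$ marked positions, whereas there are at most $n-1$.

If two consecutive sources have no sink between them, subdivide one edge between them. Regard the new position as a sink that does not turn, whose group is that edge group. Now sources and sinks alternate. Each remaining position is inner, does not turn, and lies between a source and a sink. We call the direction toward that sink \emph{downstream}.

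At each source, require $y_j$ to belong to a fixed set of representatives for the double cosets of the two adjacent edge groups. The missing edge group at $0$ or $L$ is taken to be trivial. At each remaining non-sink position, require $y_j$ to belong to a fixed set of coset representatives for the downstream edge group. By Lemma~\ref{lem:acyl}, each long element has exactly one such \emph{normal form}. One obtains it by pushing elements of edge groups from the sources to the sinks.

\smallskip\noindent\emph{Choosing the factors away from the sinks.}
At a marked source the vertex group is $E*\langle x_k\rangle$, where $E$ is the adjacent edge group. It acts on a tree with trivial edge stabilizers, in which $E$ is the stabilizer of a vertex $z$ and all vertices form one orbit. Preorder the double cosets $EyE$ by the segments $[z,yz]$, using Lemma~\ref{lem:segments}. At positions that are neither sources nor sinks, the downstream edge group is a free factor, and we use an invariant order on its cosets.

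Compare long elements lexicographically. The marked sources come first, followed by the latter positions in order of distance from their sources. Choose a maximal long element of $S$. Let $S_0$ consist of the long elements of $S$ whose normal forms agree with it away from the sinks.

We claim that every slip $\gamma$ of an element $g\in S_0$ fixes a sink of $[o,go]$. Start at a marked position fixed by $\gamma$, and move toward a sink as long as the next vertex is fixed. From a source we may move either way. Suppose we stop at a position $j$ that is not a sink.

If $j$ is a source, then it is marked, and $h$ lies in neither $E$ nor $y_jEy_j^{-1}$. So one of $h^{\pm1}y_j$ has a greater double coset, which in particular differs from $E$. If $j$ is not a source, then $h$ changes the coset represented by $y_j$, so one of $h^{\pm1}y_j$ has a greater coset. In either case, restoring the normal form affects only factors downstream of $j$. Thus one of $\gamma^{\pm1}g$ is long and greater than $g$. Both lie in $S$ by Lemma~\ref{lem:slip}, and this contradiction proves the claim.

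\smallskip\noindent\emph{Choosing the factors at the sinks.}
We choose these from left to right, always so that the choices extend to an element of $S_0$. Consider the next sink, and let $W$ be its group. Let $u$ be the product of the factors to its left. Among the elements of $S_0$ with the choices made so far, consider the product of the factors to its right, and let $\mathcal W$ be the finite set of these products. We choose $y\in W$ so that no element $g=uyw$ of $S_0$, with $w\in\mathcal W$, has a slip fixing this sink.

If the sink does not turn, let $y$ be the largest element, in a bi-order of $W$, such that $uyw\in S$ for some $w\in\mathcal W$. Lemma~\ref{lem:slip} shows that this works.

If the sink turns, identify $W$ and its edge group with $F$ and $K$. Let $k_0,\dots,k_1$ be the cuts that mark this position, and let $v_\tau$ be the vertex stabilized by $W$. For these cuts write $c_k=g_kv_\tau$. By \eqref{eq:radii}, $g_{k-1}^{-1}A_kg_k\subset W$ for $k_0<k\leq k_1$. Let $B_1,\dots,B_{l-1}$ be these sets, and put
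$$B_0=\{h\in W: uhg_{k_0}^{-1}\in P_{k_0}\},\qquad B_l=\{h\in W: g_{k_1}hw\in Q_{k_1}\text{ for some }w\in\mathcal W\}.$$
By Lemma~\ref{lem:center}, each factorization in $A_1\cdots A_n$ of an element $uyw\in S_0$ gives a factorization of $y$ in $B_0\cdots B_l$. In particular $B_0\cdots B_l\not\subset K$. Conversely, each $y\in B_0\cdots B_l-K$ extends to an element of $S_0$. Choose $y=b_0\cdots b_l$ as in Proposition~\ref{prop:relative}.

Let $g=uyw\in S_0$ with $w\in\mathcal W$. Since $y$ is a unique product, $g$ has no slip at the cuts $k_0,\dots,k_1$. Suppose a slip $\gamma$ at an earlier cut fixes the sink. It also fixes an earlier vertex of $[o,go]$, so $\gamma=u\kappa u^{-1}$ with $\kappa\in K$. Lemma~\ref{lem:slip} then puts both $\kappa^{\pm1}b_0$ in $B_0$. Likewise, a slip at a later cut that fixes the sink equals $(uy)\kappa(uy)^{-1}$ with $\kappa\in K$, and puts both $b_l\kappa^{\pm1}$ in $B_l$. Proposition~\ref{prop:relative} excludes both possibilities.

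When all the sinks have been treated, we have an element of $S_0$ with no slip fixing a sink. By the claim it has no slips, and so it is a unique product.
\end{proof}

Residual finiteness comes from the following combination of known results.

\begin{thm}\label{thm:special}
Let $G$ be a finite tree of finitely generated virtually free groups with finitely generated edge groups. Suppose all sufficiently long paths in its Bass--Serre tree have trivial pointwise stabilizer. Then $G$ is hyperbolic, virtually special, and residually finite.
\end{thm}

Indeed, $G$ is hyperbolic with quasiconvex vertex and edge groups by \cite{BF,Kapovich}, and the same holds for each subtree of groups. So $G$ has a quasiconvex hierarchy, and is virtually special by \cite[Theorem~13.3]{Wise21}. It is then linear over $\Z$ by \cite{HW}.

\begin{thm}\label{thm:rf}
$D_n(J)$ is residually finite when $J=\{0,1,2,\dots\}$.
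\end{thm}
\begin{proof}
For $l\geq1$, let $\bar D$ be obtained by killing the $\nu_l$-th powers of the generators. The relations \eqref{eq:relation} with $i\geq l$ become trivial, since $\nu_l$ divides $\nu_i$. We show that $\bar D$ splits in the same way as $D$. Its edge groups $\bar E_k$ are free on the $w^k_{\sigma,i}$ with $i<l$. Its outer groups are $\Z/\nu_l*\Z/\nu_l$, and its inner groups are $\bar E_{k-1}*\Z/\nu_l=\bar E_k*\Z/\nu_l$.

Use the part of $\Gamma$ with $i<l$. Its angles have absolute value at most $N\nu_{l-1}\leq\nu_l/3$. So modulo $\nu_l$ they remain nonzero and still determine the turns. The proof of Lemma~\ref{lem:Y} now shows that the edge groups embed as malnormal subgroups of the outer groups. In the inner groups they are free factors, and hence malnormal. This gives the splitting. A geodesic in its Bass--Serre tree with more than $n$ vertices turns somewhere, so its pointwise stabilizer is trivial. Thus $\bar D$ is residually finite by Theorem~\ref{thm:special}.

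It suffices to show that each nontrivial element of $D$ survives in $\bar D$ for large $l$. A nontrivial element of $V_1$ clearly does. By the normal form theorem, it remains to show that an element $y$ of a vertex group, lying outside an adjacent edge group, still lies outside it in $\bar D$ for large $l$.

For an inner group this follows from the normal form in $E*\langle x_k\rangle$. For an outer group, take $l$ so large that the syllables of $y$ have exponents of absolute value at most $\nu_l/3$. The elements of $\langle w_{\sigma,i}:i<l\rangle$ satisfy the same bound. Distinct elements satisfying this bound have distinct images in $\Z/\nu_l*\Z/\nu_l$. So the image of $y$ lies outside the image of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D_n(\{0\})$. Apply Theorems~\ref{thm:fail} and~\ref{thm:unique}, and then Lemma~\ref{lem:acyl} with Theorem~\ref{thm:special}.
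\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Take $D_n(J)$ with $J=\{0,1,2,\dots\}$. It has $n+2$ generators, has unique $n$-fold products by Theorem~\ref{thm:unique}, and is residually finite by Theorem~\ref{thm:rf}. A subgroup of index $q$ contains all $\nu_q$-th powers, as $q!$ divides $\nu_q$. So Theorem~\ref{thm:fail} applies to it.
\end{proof}

\section{A few remarks}

\begin{rem}[twisting]\label{rem:twist}
An untwisted double of a left-orderable group is left-orderable, because the map folding it onto one factor has free kernel. In particular, Promislow's group is not the untwisted double of the Klein bottle group, as it is described in \cite{BW}. Its gluing interchanges two generators of the torus subgroup. With the untwisted gluings written there, the groups of \cite{BW} are left-orderable. We have used only the method of that paper, and none of its statements.
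\end{rem}

\begin{rem}[diffuse]
By Lemma~\ref{lem:slip}, an extreme element of $A_1\cdots A_n$ is a unique product. So the groups $D_n(J)$ have the UPP without being diffuse; compare \cite[Question~1]{KR}. The groups of Theorem~\ref{thm:virtual} are not even virtually diffuse. Finitely generated, torsion-free, residually finite groups that are not virtually diffuse were first constructed by Ng \cite{Ng}.
\end{rem}

\begin{rem}[finite index]
The groups of Theorem~\ref{thm:main} virtually embed in right-angled Artin groups, so they are virtually left-orderable. Hence, for each $n\geq2$, having unique $(n+1)$-fold products does not pass to finite index overgroups, even those with unique $n$-fold products.
\end{rem}

\end{document}
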